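\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{booktabs}
\usepackage{microtype}
\usepackage[round,authoryear]{natbib}
\usepackage[colorlinks,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Cr}{C^{\uparrow}}
\newcommand{\Rrho}{R_\rho}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\bx}{\mathbf{x}}

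\title{The exact region of Chatterjee's rank correlation\\ and spectral dependence measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The largest value of a spectral dependence measure $\kappa_\phi$ at a given value of Chatterjee's rank correlation $\xi$ was recently found by Siburg. We find the smallest value, and with it the whole region of the pairs $(\xi,\kappa_\phi)$, for every spectrum $\phi$. The minimisation problem is not convex, but it always has a solution in one explicit family of nested ordinal sums, which has nine real parameters and does not depend on $\phi$. For the rearranged Spearman correlation, and hence for Spearman's $\rho$ of a stochastically increasing copula, the result is
\[
\rho\ge\min\bigl\{1-(1-\xi)^{3/2},\ \xi^{2/3}\bigr\}.
\]
This bound is attained for every value of $\xi$ and improves the inequality $\rho\ge\xi$ of Ansari and Rockel whenever $0<\xi<1$. We also obtain the lower boundary for expected shortfall and for the tail spectra, and the best bound that holds for all spectra at once.
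\end{abstract}

\section{Introduction}

The extent to which one continuous random variable is a function of another can be quantified in many ways. The best known is Chatterjee's rank correlation $\xi$ \citep{DSS2013,Chatterjee2021}. Another is the rearranged Spearman correlation $\Rrho(C)=\rho(\Cr)$ of \citet{SDS2024}, where $\Cr$ is the stochastically increasing rearrangement of the copula $C$. \citet{Siburg2026} embeds $\Rrho$ in a class of spectral dependence measures $\kappa_\phi$, indexed by the spectrum $\phi$ of a risk measure. What $\xi$ says about $\kappa_\phi$ is described by the two functions
\begin{equation}\label{eq:mM}
m_\phi(r):=\inf\{\kappa_\phi(C):\xi(C)=r\},\qquad M_\phi(r):=\sup\{\kappa_\phi(C):\xi(C)=r\},\qquad r\in[0,1],
\end{equation}
and \citet[Theorem~4.4]{Siburg2026} computes $M_\phi$ for every spectrum.

Here we compute $m_\phi$. On stochastically increasing copulas $\kappa_\phi$ is affine and $\xi$ is convex. The upper boundary therefore comes from minimising a convex functional, which can be done pointwise with a Lagrange multiplier. For the lower boundary the same functional has to be maximised, and multipliers detect only the convex hull of the region. For $\Rrho$ they yield the inequality $\Rrho\ge\xi$, which is strict except at the two endpoints.

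\paragraph{Main results.}
\emph{(i) Domination.} Every stochastically increasing copula with finitely many conditional laws can be replaced by a nested ordinal sum in such a way that all measures $\kappa_\phi$ keep their values and $\xi$ does not decrease (Theorem~\ref{thm:dom}).

\emph{(ii) The exact region.} For every spectrum, the infimum in \eqref{eq:mM} is attained in a fixed family of copulas with nine real parameters, and the pairs $(\xi,\kappa_\phi)$ fill the set between the graphs of $m_\phi$ and $M_\phi$ (Theorem~\ref{thm:main}).

\emph{(iii) Spearman's $\rho$.} The lower boundary for $\Rrho$ is $\min\{1-(1-\xi)^{3/2},\xi^{2/3}\}$. The extremal copulas change their type at $\xi\approx0.430$ (Corollary~\ref{cor:rho}). This also determines the $(\xi,\rho)$ region of the stochastically increasing copulas.

\emph{(iv) Other spectra.} For convex spectra three parameters suffice, and for the tail spectra $m_\phi$ is given by a maximum over one variable (Proposition~\ref{prop:convex}). For expected shortfall there is a closed formula, from which we deduce $\inf_\phi m_\phi(r)=1-\sqrt{1-r}$ (Corollary~\ref{cor:ES}).

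\paragraph{Related work.}
\citet{AnsariRockel2025} determine the $(\xi,\rho)$ region of all copulas and prove $\xi\le\rho$ for the stochastically increasing ones. This inequality has since been refined by inserting a third measure. \citet{Rockel2026b} inserts Kendall's $\tau$, using the inequality $\tau\le\rho$ of \citet{CaperaaGenest1993}, and \citet[Corollary~3.2]{Siburg2026} inserts Trutschnig's $\zeta_1$. Neither refinement gives a larger lower bound as a function of $\xi$, and we know of no earlier result that does. Exact regions within the stochastically increasing copulas are known for $\xi$ and Spearman's footrule \citep{Rockel2025} and for $\xi$ and Blomqvist's $\beta$ \citep{OrendayRockel2026}. The region of $\xi$ and Blest's rank correlation over all copulas is due to \citet{Rockel2026a}.

Several of our tools have precedents. Lemma~\ref{lem:tent} is a nonlinear counterpart of the inequality for two ordered distribution functions in \citet[Lemma~3.2]{Rockel2026b}, whose proof, like that of our Lemma~\ref{lem:two}, maximises a convex function at a vertex of a polytope. Tent functions with prescribed slopes occur in \citet{OrendayRockel2026} and \citet[Section~5]{Siburg2026}. There they minimise $\xi$ for a given height, whereas here they maximise it for a given area. The argument that fills the region between its boundary curves is the interpolation lemma of \citet{OrendayRockel2026}. The expansions in Section~\ref{sec:dom} are the classical Haar and Faber--Schauder expansions, taken along a tree that is adapted to the copula.

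\section{Preliminaries}\label{sec:prelim}

\subsection{Spectral dependence measures}

For a copula $C$ and $(U,V)\sim C$ let $L_t:=\P(V\le t\mid U)=\partial_1C(U,t)$. The independence and the comonotonicity copula are denoted by $\Pi$ and $M$. We call $C$ \emph{stochastically increasing} (SI) if all sections $C(\cdot,t)$ are concave; the SI copulas form a convex set. Rearranging each function $\partial_1C(\cdot,t)$ decreasingly and integrating in the first variable gives an SI copula $\Cr$, which equals $C$ if $C$ is SI \citep{SDS2024}. Chatterjee's rank correlation is
\begin{equation}\label{eq:xi}
\xi(C)=6\int_0^1\Var(L_t)\,\dd t=1-6\int_0^1\!\!\int_0^1\partial_1C\,(1-\partial_1C)\,\dd u\,\dd t,
\end{equation}
so that $\xi(\Cr)=\xi(C)$.

Following \citet{Siburg2026}, we call a nonconstant, bounded and nonincreasing probability density $\phi$ on $(0,1)$ a \emph{spectrum}, and we let $\nu_\phi:=-\dd\phi$, a finite nonzero measure on $(0,1)$. We take the representation in Proposition~4.2 of that paper as the definition of the spectral dependence measure:
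\[
\kappa_\phi(C):=\frac1{N_\phi}\int_0^1\!\!\int(\Cr-\Pi)(x,t)\,\nu_\phi(\dd x)\,\dd t,\qquad N_\phi:=\frac12\int x(1-x)\,\nu_\phi(\dd x).
\]
The spectrum $\phi_1(s)=2(1-s)$ gives $\kappa_{\phi_1}=\Rrho$. It is convenient to introduce the \emph{deficit}
\[
\Delta_C(x):=2\int_0^1(M-\Cr)(x,t)\,\dd t\ \ge0 .
\]
Since $\Delta_\Pi(x)=x(1-x)$, we have
\begin{equation}\label{eq:deficit}
1-\kappa_\phi(C)=\frac1{2N_\phi}\int\Delta_C\,\dd\nu_\phi .
\end{equation}
The measure $\kappa_\phi$ is affine on SI copulas. In particular, for an SI copula $C$ and $\lambda\in[0,1]$,
\begin{equation}\label{eq:ray}
\kappa_\phi\bigl(\lambda C+(1-\lambda)\Pi\bigr)=\lambda\,\kappa_\phi(C),\qquad\xi\bigl(\lambda C+(1-\lambda)\Pi\bigr)=\lambda^2\,\xi(C).
\end{equation}
We use three known facts.
\begin{enumerate}
\item[(F1)] $\kappa_\phi(C)>0$ unless $C=\Pi$ \citep[Theorem~4.9(b)]{Siburg2026}.
\item[(F2)] If $C\le D$ pointwise and both copulas are SI, then $\xi(C)\le\xi(D)$ \citep[Lemma~2]{AnsariRockel2025}.
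\item[(F3)] The supremum $M_\phi(r)$ is attained for every $r$ \citep[Theorem~4.4]{Siburg2026}.
\end{enumerate}
The theorem quoted in (F3) also identifies the maximisers. If $0<M_\phi(r)<1$, then $\partial_1\Cr(x,t)$ is the truncation to $[0,1]$ of a function of the form $\lambda\phi(x)-\mu(t)$.

\subsection{Chains and nested ordinal sums}

A \emph{block system} is an open, possibly empty set $G\subset(0,1)$ with finitely many components, its \emph{blocks}. Two blocks of $G$ are \emph{adjacent} if they have a common endpoint. With sums running over the blocks $(a,c)$ of $G$, let
\[
A(G):=\sum(c-a)^2,\qquad b_G(x):=\sum(x-a)_+(c-x)_+,\qquad k_\phi(G):=\frac1{2N_\phi}\int b_G\,\dd\nu_\phi .
\]
All three quantities increase with $G$, and integration by parts gives
\begin{equation}\label{eq:k}
k_\phi(G)=\frac1{2N_\phi}\sum\int_a^c(a+c-2u)\,\phi(u)\,\dd u .
\end{equation}
Suppose that a block $I=(a,c)$ is cut into $I^-=(a,x_0)$ and $I^+=(x_0,c)$ by removing the point $x_0$. Then $A(G)$ decreases by $2|I^-||I^+|$, and $b_G$ decreases by the tent function
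\begin{equation}\label{eq:cut}
T_I(x):=\begin{cases}|I^+|\,(x-a),&a\le x\le x_0,\\ |I^-|\,(c-x),&x_0\le x\le c,\\ 0,&\text{otherwise}.\end{cases}
\end{equation}

\begin{definition}\label{def:chain}
A \emph{chain} is a family $\cG=(G_s)_{0<s\le1}$ of block systems that is nondecreasing in $s$ and constant on each interval $(s_{j-1},s_j]$ of some partition $0=s_0<\dots<s_n=1$. We put
\[
\xi(\cG):=1-\int_0^13s^2A(G_s)\,\dd s,\qquad\Delta_\cG:=\int_0^12s\,b_{G_s}\,\dd s,\qquad\kappa_\phi(\cG):=1-\int_0^12s\,k_\phi(G_s)\,\dd s .
\]
\end{definition}

\begin{lemma}\label{lem:real}
For every chain $\cG$ there is an SI copula $H_\cG$ with $\xi(H_\cG)=\xi(\cG)$ and $\Delta_{H_\cG}=\Delta_\cG$. In particular $\kappa_\phi(H_\cG)=\kappa_\phi(\cG)$ for every spectrum.
\end{lemma}

\begin{proof}
We use two operations. First let $G$ be a block system, and let an SI copula $C_I$ be given for every block $I=(a,a+w)$. The \emph{ordinal sum} $O$ equals $a+wC_I(\frac{u-a}w,\frac{t-a}w)$ on each square $I^2$ and $M$ elsewhere. It is SI, and $\partial_1O\in\{0,1\}$ almost everywhere outside the squares. A change of variables gives
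\begin{equation}\label{eq:ordinal}
1-\xi(O)=\sum_I|I|^2\bigl(1-\xi(C_I)\bigr),\qquad\Delta_O(x)=|I|^2\Delta_{C_I}\Bigl(\frac{x-a}{|I|}\Bigr)\quad\text{for }x\in I,
\end{equation}
and $\Delta_O=0$ outside $G$. The first formula is also in \citet[Proposition~3.7]{KLMS2026}.

Next let $C$ be SI and $\theta\in(0,1]$. The \emph{dilution} of $C$ is given by $C^\theta(u,t):=\theta\,C(u,t/\theta)$ for $t\le\theta$ and $C^\theta(u,t):=ut$ for $t\ge\theta$; it is a gluing of $C$ and $\Pi$ in the sense of \citet{SiburgStoimenov2008}. It is the mixture, with weights $\theta$ and $1-\theta$, of the law of $(U,\theta V)$ and the uniform law on $[0,1]\times[\theta,1]$, and it is an SI copula. Since $(C^\theta-\Pi)(u,t)=\theta\,(C-\Pi)(u,t/\theta)$ for $t\le\theta$,
\begin{equation}\label{eq:dilution}
\xi(C^\theta)=\theta^3\xi(C),\qquad\Delta_{C^\theta}=\theta^2\Delta_C+(1-\theta^2)\Delta_\Pi .
\end{equation}

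We now argue by induction on $n$. For $n=1$ let $H_\cG$ be the ordinal sum of copies of $\Pi$ on the blocks of $G_1$. For $n>1$ let $\theta:=s_{n-1}$. For each block $I$ of $G_1$, the increasing affine map of $I$ onto $(0,1)$ turns $(G_{\theta s}\cap I)_{0<s\le1}$ into a chain with $n-1$ steps. Let $H_I$ be its copula. By \eqref{eq:dilution},
\[
|I|^2\bigl(1-\xi(H_I^\theta)\bigr)=\theta^3\int_0^13s^2A(G_{\theta s}\cap I)\,\dd s+(1-\theta^3)|I|^2=\int_0^13s^2A(G_s\cap I)\,\dd s .
\]
In the same way $|I|^2\Delta_{H_I^\theta}((x-a)/|I|)=\int_0^12s\,b_{G_s}(x)\,\dd s$ for $x\in I$. By \eqref{eq:ordinal}, the ordinal sum $H_\cG$ of the copulas $H_I^\theta$ has the required properties. The last statement follows from \eqref{eq:deficit}.
\end{proof}

We call $H_\cG$ the \emph{nested ordinal sum} of $\cG$. For block systems $P\subset Q$ and $\sigma\in[0,1]$ we write $(P,Q,\sigma)$ for the chain with $G_s=P$ for $s\le\sigma$ and $G_s=Q$ for $s>\sigma$. For this chain
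\begin{equation}\label{eq:twostep}
1-\xi=\sigma^3A(P)+(1-\sigma^3)A(Q),\qquad1-\kappa_\phi=\sigma^2k_\phi(P)+(1-\sigma^2)k_\phi(Q).
\end{equation}

\section{Domination by nested ordinal sums}\label{sec:dom}

The first lemma says that, under bounds on the slopes, a tent has the largest $L^2$ norm among the nonnegative functions of a given area.

\begin{lemma}\label{lem:tent}
Let $v,w>0$, and let $d\colon[0,1]\to[0,\infty)$ be Lipschitz continuous with slopes in $[-1/w,1/v]$ and $d(0)=d(1)=0$. If $\int_0^1d(t)\,\dd t=\frac12(v+w)z^2$ with $z\ge0$, then
\[
\int_0^1d(t)^2\,\dd t\le\tfrac13(v+w)z^3 .
\]
\end{lemma}

\begin{proof}
Let $Y(t):=\int_0^td$. The assumptions give $v\,d(t)\le t$ and $d(t-y)\ge d(t)-y/v$ for $0\le y\le v\,d(t)$. Hence $Y(t)\ge\frac12v\,d(t)^2$, and symmetrically $Y(1)-Y(t)\ge\frac12w\,d(t)^2$. Thus $d\le f(Y)$ with
\[
f(y):=\min\Bigl\{\sqrt{2y/v},\ \sqrt{2(Y(1)-y)/w}\Bigr\}.
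\]
The two terms agree at $y=\frac12vz^2$, so $\int_0^1d^2\le\int_0^1f(Y)\,Y'=\int_0^{Y(1)}f=\frac13vz^3+\frac13wz^3$.
\end{proof}

We call a copula \emph{striped} if there is a finite grid $0=u_0<\dots<u_n=1$ such that every section $C(\cdot,t)$ is affine between consecutive grid points.

\begin{theorem}[Domination]\label{thm:dom}
For every striped SI copula $C$ there is a chain $\cG$ with $\Delta_\cG=\Delta_C$ and $\xi(\cG)\ge\xi(C)$. In particular $\kappa_\phi(\cG)=\kappa_\phi(C)$ for all spectra $\phi$.
\end{theorem}

\begin{proof}
\emph{Step 1 (the tree).} The function
\[
K(x):=2\int_0^1(C-\Pi)(x,t)\,\dd t=x(1-x)-\Delta_C(x)
\]
is concave, affine between grid points, and zero at $0$ and $1$. For $a<x<c$ let
\[
[a,x,c]:=\frac1{c-a}\Bigl(\frac{K(x)-K(a)}{x-a}-\frac{K(c)-K(x)}{c-x}\Bigr)\ \ge0 .
\]
At the point $x$, the function $K$ exceeds its chord over $[a,c]$ by $(x-a)(c-x)\,[a,x,c]$.

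Starting with $(0,1)$, we cut intervals recursively. If $I=(a,c)$ contains a grid point, we choose a grid point $x_I\in I$ that maximises $[a,x_I,c]$, put $z_I:=[a,x_I,c]^{1/2}$, and continue with $I^-:=(a,x_I)$ and $I^+:=(x_I,c)$. Let $\mathcal T$ be the set of the intervals that are cut. Adding the node $x_I$ raises the piecewise linear interpolant of $K$ by $z_I^2T_I$, with $T_I$ as in \eqref{eq:cut}. The first interpolant is zero and the last one is $K$. Hence
\begin{equation}\label{eq:schauder}
K=\sum_{I\in\mathcal T}z_I^2\,T_I .
\end{equation}

\emph{Step 2 (the numbers $z_I$ decrease along the tree).} With $f(x):=(K(x)-K(a))/(x-a)$ we have $(c-x)[a,x,c]=f(x)-f(c)$. For $a<y<x<c$ this gives
\[
(c-y)\,[a,y,c]=(x-y)\,[a,y,x]+(c-x)\,[a,x,c].
\]
Let $I=(a,c)$ and $I^-$ belong to $\mathcal T$, and take $x=x_I$ and $y=x_{I^-}$. Then $[a,y,c]$ is a convex combination of $z_{I^-}^2$ and $z_I^2$ with positive weights, and it is at most $z_I^2$ by the choice of $x_I$. Therefore $z_{I^-}\le z_I$. By symmetry $z_{I^+}\le z_I$ if $I^+\in\mathcal T$. For $I=(0,1)$ we have $z_I^2=K(x_I)/(x_I(1-x_I))\le1$, because $\Delta_C\ge0$. Thus all $z_I$ lie in $[0,1]$.

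\emph{Step 3 (the chain).} Let $G_s:=(0,1)\setminus\{x_I:z_I\ge s\}$. By Step~2, the set $\{I\in\mathcal T:z_I\ge s\}$ contains all ancestors of its elements, so $G_s$ arises from $(0,1)$ by cutting exactly these intervals, one after another. Hence
\[
A(G_s)=1-\sum_{z_I\ge s}2|I^-||I^+|,\qquad b_{G_s}(x)=x(1-x)-\sum_{z_I\ge s}T_I(x).
\]
Integration over $s$ and \eqref{eq:schauder} give $\Delta_\cG=\Delta_C$ and
\begin{equation}\label{eq:xitree}
\xi(\cG)=\sum_{I\in\mathcal T}2|I^-||I^+|\,z_I^3 .
\end{equation}

\emph{Step 4 (comparison of $\xi$).} For $I=(a,c)$ let $F_I(t):=(C(c,t)-C(a,t))/|I|$. This function increases from $0$ to $1$ with slopes in $[0,1/|I|]$. For $I\in\mathcal T$ put $d_I:=F_{I^-}-F_{I^+}$. Since $|I|F_I=|I^-|F_{I^-}+|I^+|F_{I^+}$,
\[
|I^-|F_{I^-}^2+|I^+|F_{I^+}^2-|I|F_I^2=\frac{|I^-||I^+|}{|I|}\,d_I^2 .
\]
Summed over $\mathcal T$ and evaluated at $t$, the left-hand sides telescope to $\Var(L_t)$, because $C$ is striped and $F_{(0,1)}(t)=t$. The function $d_I$ is nonnegative since $C$ is SI. It vanishes at $0$ and $1$ and has slopes in $[-1/|I^+|,1/|I^-|]$. The chord of $K$ over $I^\pm$ has slope $2\int_0^1F_{I^\pm}-1$, so $\int_0^1d_I=\frac12|I|z_I^2$. Now \eqref{eq:xi}, Lemma~\ref{lem:tent} and \eqref{eq:xitree} give
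\[
\xi(C)=6\sum_{I\in\mathcal T}\frac{|I^-||I^+|}{|I|}\int_0^1d_I^2\ \le\ \sum_{I\in\mathcal T}2|I^-||I^+|\,z_I^3=\xi(\cG).\qedhere
\]
\end{proof}

\section{The exact lower bound}\label{sec:main}

Let $\Omega$ be the compact set of all $(\bx,\sigma)$ with $0\le x_1\le\dots\le x_8\le1$ and $0\le\sigma\le1$, and put
\begin{align*}
P_\bx&:=(0,x_1)\cup(x_2,x_3)\cup(x_4,x_5)\cup(x_6,x_7)\cup(x_8,1),\\
Q_\bx&:=(0,x_1)\cup(x_2,x_7)\cup(x_8,1).
\end{align*}
The blocks are the nonempty intervals in these lists. We denote by $E_{\bx,\sigma}$ the nested ordinal sum of $(P_\bx,Q_\bx,\sigma)$. It has a copy of $\Pi$ in the lower left and in the upper right corner, and on $[x_2,x_7]^2$ it is the dilution of an ordinal sum of at most three copies of $\Pi$. By \eqref{eq:k} and \eqref{eq:twostep}, $\xi(E_{\bx,\sigma})$ and $\kappa_\phi(E_{\bx,\sigma})$ are explicit continuous functions on $\Omega$. Throughout this section the spectrum $\phi$ is fixed.

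\subsection{Reduction to nine parameters}

The \emph{blocks of a chain} are the blocks of all its sets $G_s$. Any two of them are nested or disjoint. The \emph{width} of a chain is the largest number of pairwise disjoint blocks in it. A chain $(P,Q,\sigma)$ is \emph{reduced} if $0<\sigma<1$ and at most one block of $Q$ is not a block of $P$. If there is such a block, we call it the \emph{split block}. A constant chain is reduced, since it can be written as $(P,P,\frac12)$.

\begin{lemma}\label{lem:two}
For every chain $\cG$ there is a reduced chain $\cG'$ of at most the same width with $\kappa_\phi(\cG')=\kappa_\phi(\cG)$ and $\xi(\cG')\ge\xi(\cG)$.
\end{lemma}

\begin{proof}
Let $G^j$ be the value of $\cG$ on $(s_{j-1},s_j]$ and $p_j:=s_j^2-s_{j-1}^2$. Then $\kappa_\phi=1-\sum_jp_jk_\phi(G^j)$ and
\[
\xi=1-A(G^n)+\sum_{j<n}(p_1+\dots+p_j)^{3/2}\bigl(A(G^{j+1})-A(G^j)\bigr).
\]
We keep the sets $G^j$ and let $p$ vary over all probability vectors. As a function of $p$, $\kappa_\phi$ is affine and $\xi$ is convex. On the polytope where $\kappa_\phi=\kappa_\phi(\cG)$, the maximum of $\xi$ is therefore attained at a vertex. There are two equality constraints, so a vertex has at most two nonzero coordinates. Hence we may assume $\cG=(P,Q,\sigma)$.

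Now give each block $J$ of $Q$ its own parameter $q_J\in[0,1]$. Consider the chain in $Q$ whose intersection with $J$ is $P\cap J$ for $s\le\sqrt{q_J}$ and $J$ for $s>\sqrt{q_J}$; the choice $q_J\equiv\sigma^2$ gives $\cG$. Again $\kappa_\phi$ is affine in $q$, and
\[
\xi=1-A(Q)+\sum_Jq_J^{3/2}\bigl(|J|^2-A(P\cap J)\bigr)
\]
is convex. A vertex of the level set of $\kappa_\phi$ in the cube has at most one coordinate in $(0,1)$, so it defines a reduced chain. Neither step creates a new block, so the width does not increase.
\end{proof}

The next lemma exploits the different exponents in \eqref{eq:dilution}.

\begin{lemma}\label{lem:adjacent}
Let $\cG=(P,Q,\sigma)$ with $0<\sigma<1$, and suppose that $P$ or $Q$ has two adjacent blocks. Then there is a chain $\cG'$ of at most the same width with $\kappa_\phi(\cG')\le\kappa_\phi(\cG)$ and $\xi(\cG')>\xi(\cG)$.
\end{lemma}

\begin{proof}
Let $\theta:=1$ if $Q$ has adjacent blocks, and $\theta:=\sigma$ otherwise. Then $G_\theta$ has blocks $I^-=(x_0-w^-,x_0)$ and $I^+=(x_0,x_0+w^+)$, and $x_0\in G_s$ for $s>\theta$. Put $I:=I^-\cup\{x_0\}\cup I^+$. For $s\le\theta$ let $w_s^-$ and $w_s^+$ be the lengths of the blocks of $G_s$ with right and left endpoint $x_0$, respectively, where a missing block has length zero. These lengths are nondecreasing in $s$ and equal $w^\pm$ for $s$ close to $\theta$. Define $\lambda^\pm>0$ by
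\begin{equation}\label{eq:lambda}
\lambda^\pm\int_0^\theta2s\,w_s^\pm\,\dd s=\tfrac74\,\theta\,w^-w^+ .
\end{equation}
Let $Z:=[x_0-\lambda^-\varepsilon,x_0+\lambda^+\varepsilon]$. We take $\varepsilon\in(0,\theta/4)$ so small that $G_s=G_\theta$ for $s\in(\theta-\varepsilon,\theta]$ and that $x_0$ is the only endpoint of a block of $\cG$ in $Z$. Then
\[
G_s':=\begin{cases}G_s\setminus Z,&s\le\theta-\varepsilon,\\ G_s\cup\{x_0\},&s>\theta-\varepsilon,\end{cases}
\]
defines a chain. For $s\le\theta-\varepsilon$ the blocks with endpoint $x_0$ are shortened by $\lambda^\pm\varepsilon$. For $\theta-\varepsilon<s\le\theta$ the blocks $I^\pm$ are merged into $I$. Nothing else changes.

\emph{Width.} Assign to each block of $\cG'$ the block of $\cG$ from which it arose, and to the merged block assign $I^-$. Each new block contains the part of its assigned block that lies outside $Z$. If two assigned blocks intersect, then they are nested and the smaller one is not contained in $Z$, so the two new blocks intersect as well. Hence the width does not increase.

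\emph{The deficit.} By \eqref{eq:cut}, merging adds $(2\theta\varepsilon-\varepsilon^2)T_I$ to $\Delta_\cG$. At a point $x=x_0-y\in I^-$ we have $T_I(x)=w^+(w^--y)$, and shortening lowers $b_{G_s}(x)$ by at most
\[
\lambda^-\varepsilon\,(w_s^--y)_+\le\lambda^-\varepsilon\,w_s^-\Bigl(1-\frac y{w^-}\Bigr)=\frac{\lambda^-\varepsilon\,w_s^-}{w^-w^+}\,T_I(x).
\]
By \eqref{eq:lambda} it lowers $\Delta_\cG(x)$ by at most $\frac74\theta\varepsilon\,T_I(x)$. The same holds on $I^+$, and there is no loss elsewhere. Since $\varepsilon<\theta/4$, we get $\Delta_{\cG'}\ge\Delta_\cG$, hence $\kappa_\phi(\cG')\le\kappa_\phi(\cG)$.

\emph{The value of $\xi$.} The function $3s^2-2\theta s$ has integral zero over $(0,\theta)$ and changes sign once, from negative to positive. Since $w_s^\pm$ is nondecreasing, $\int_0^\theta3s^2w_s^\pm\,\dd s\ge\theta\int_0^\theta2s\,w_s^\pm\,\dd s$. Together with \eqref{eq:lambda} this gives
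\begin{align*}
\xi(\cG')-\xi(\cG)&=2\varepsilon\int_0^\theta3s^2\bigl(\lambda^-w_s^-+\lambda^+w_s^+\bigr)\,\dd s-6\varepsilon\,\theta^2w^-w^++O(\varepsilon^2)\\
&\ge(7-6)\,\varepsilon\,\theta^2w^-w^++O(\varepsilon^2),
\end{align*}
which is positive for small $\varepsilon$.
\end{proof}

\begin{proposition}[Nine parameters]\label{prop:nine}
For every chain $\cG$ there is $(\bx,\sigma)\in\Omega$ with $\kappa_\phi(E_{\bx,\sigma})\le\kappa_\phi(\cG)$ and $\xi(E_{\bx,\sigma})\ge\xi(\cG)$.
\end{proposition}

\begin{proof}
Let $n$ be the width of $\cG$. We maximise $\xi$ over all chains of width at most $n$ with $\kappa_\phi\le\kappa_\phi(\cG)$.

\emph{Step 1 (existence).} By Lemma~\ref{lem:two} there is a maximising sequence of reduced chains $(P_i,Q_i,\sigma_i)$. Each $P_i$ and each $Q_i$ has at most $n$ blocks, which we number from left to right. Along a subsequence, the numbers of blocks and the inclusions between them do not depend on $i$, and $\sigma_i$ and all endpoints converge. The nonempty limit intervals are the blocks of two block systems $P\subset Q$. Disjoint limit blocks come from blocks that are not nested and therefore disjoint, so the limit chain has width at most $n$. By \eqref{eq:k} and \eqref{eq:twostep} it is a maximiser. Lemma~\ref{lem:two} then provides a reduced maximiser. By Lemma~\ref{lem:adjacent}, neither of the two block systems of a reduced maximiser has adjacent blocks.

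\emph{Step 2 (free blocks).} In a reduced chain, let the \emph{frame} of a block $I$ of $P$ be the split block if $I$ is contained in it, and $(0,1)$ otherwise. Call $I$ \emph{free} if it shares no endpoint with its frame. We choose a reduced maximiser $(P,Q,\sigma)$ without a split block if there is one, and subject to this with as few free blocks as possible. We claim that
\begin{equation}\label{eq:claim}
\text{there is at most one free block, and if there is a split block $J$, none outside $J$.}
\end{equation}

We use two deformations. A free block with midpoint $c$ can be replaced by the concentric interval of length $\sqrt y$. Its contribution to $1-\xi$ in \eqref{eq:twostep} is a positive multiple of $y$. Its contribution to $1-\kappa_\phi$ is a positive multiple of
\[
\int\bigl(\tfrac y4-(x-c)^2\bigr)_+\,\nu_\phi(\dd x),
\]
which is convex in $y$. If there is a split block $J$, we can also vary $y:=1-\sigma^3$. The contributions of $J$ and the blocks inside it to $1-\xi$ and $1-\kappa_\phi$ are
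\[
A(P\cap J)+y\bigl(|J|^2-A(P\cap J)\bigr)\qquad\text{and}\qquad k_\phi(J)-(1-y)^{2/3}\bigl(k_\phi(J)-k_\phi(P\cap J)\bigr).
\]
Again the first is affine in $y$ with positive slope and the second is convex. The contributions of the blocks outside $J$ do not depend on $\sigma$.

Suppose that \eqref{eq:claim} fails. Then we have two parameters $y,y'$, which belong either to two free blocks or to $J$ and a free block outside $J$. In both cases they enter $\xi$ and $\kappa_\phi$ through separate summands. Hence $\xi$ is constant and $\kappa_\phi$ is concave along a line through the initial point $(y,y')$. We follow this line in both directions until one of the following events first occurs:
\begin{enumerate}
\item[(1)] $\sigma$ reaches $0$ or $1$;
\item[(2)] a deformed free block vanishes or reaches an endpoint of its frame;
\item[(3)] two blocks of $P$, or two blocks of $Q$, become adjacent.
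\end{enumerate}
This yields a compact segment of chains of width at most $n$. By concavity, $\kappa_\phi$ is not larger at one of its ends than at the initial point, so the chain at that end is a maximiser. If the initial chain has a split block, the new chain cannot be constant, by our choice. Thus (1) does not occur, and the new chain is reduced and has the same split block, if any. Step~1 excludes (3). So (2) occurs and the number of free blocks has decreased, a contradiction. This proves \eqref{eq:claim}.

\emph{Step 3 (identification).} Suppose that there is a split block $J=(x_2,x_7)$. By \eqref{eq:claim}, every other block of $Q$ has the endpoint $0$ or $1$. Inside $J$, the system $P$ has at most one block at each end of $J$ and at most one further block. Hence $P=P_\bx$ and $Q=Q_\bx$ for some $\bx$. If there is no split block, then $P=Q$, and at most one block has neither $0$ nor $1$ as an endpoint. Hence $P=P_\bx=Q_\bx$ for some $\bx$ with $x_3=\dots=x_7$.
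\end{proof}

\subsection{The region}

\begin{theorem}[Exact region]\label{thm:main}
Let $\phi$ be a spectrum.
\begin{enumerate}
\item[\textup{(a)}] For every $r\in[0,1]$ the infimum $m_\phi(r)$ is attained by one of the copulas $E_{\bx,\sigma}$. Thus
\begin{equation}\label{eq:main}
m_\phi(r)=1-\max\bigl\{\sigma^2k_\phi(P_\bx)+(1-\sigma^2)k_\phi(Q_\bx)\bigr\},
\end{equation}
where the maximum is taken over all $(\bx,\sigma)\in\Omega$ with $\sigma^3A(P_\bx)+(1-\sigma^3)A(Q_\bx)=1-r$.
\item[\textup{(b)}] We have
\[
\bigl\{(\xi(C),\kappa_\phi(C)):C\text{ a copula}\bigr\}=\bigl\{(r,\kappa):\ 0\le r\le1,\ m_\phi(r)\le\kappa\le M_\phi(r)\bigr\},
\]
and every point of this set is attained by an SI copula.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Let $C$ be a copula, and let $C_n(\cdot,t)$ be the piecewise linear interpolant of $\Cr(\cdot,t)$ at the points $i2^{-n}$. Then $C_n$ is a striped SI copula, $C_n\to\Cr$ uniformly, and $\partial_1C_n\to\partial_1\Cr$ almost everywhere. Hence $\kappa_\phi(C_n)\to\kappa_\phi(C)$ and, by dominated convergence, $\xi(C_n)\to\xi(C)$. We apply Theorem~\ref{thm:dom} and Proposition~\ref{prop:nine} to each $C_n$ and pass to a convergent subsequence in $\Omega$. This gives $(\bx,\sigma)\in\Omega$ with
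\begin{equation}\label{eq:better}
\kappa_\phi(E_{\bx,\sigma})\le\kappa_\phi(C),\qquad\xi(E_{\bx,\sigma})\ge\xi(C).
\end{equation}
The set of parameters with $\xi(E_{\bx,\sigma})\ge r$ is compact, and it is nonempty because $P_\bx=Q_\bx=\emptyset$ gives $M$. Let $E$ be a member of the family that minimises $\kappa_\phi$ on this set. By \eqref{eq:better}, $E$ minimises $\kappa_\phi$ among all copulas with $\xi\ge r$. If $\xi(E)>r$, then $\kappa_\phi(E)>0$ by (F1), and by \eqref{eq:ray} a mixture of $E$ and $\Pi$ would have $\xi=r$ and a smaller value of $\kappa_\phi$. Hence $\xi(E)=r$, and \eqref{eq:main} follows from \eqref{eq:twostep}.

(b) Let $m_\phi(r)\le\kappa\le M_\phi(r)$. By (a) and (F3), after rearrangement, there are SI copulas $C_0$ and $C_1$ with $\xi=r$ that attain $m_\phi(r)$ and $M_\phi(r)$, respectively. The segment from $C_0$ to $M$ contains a copula $C_0'$ with $\kappa_\phi(C_0')=\kappa$, and $\xi(C_0')\ge r$ by (F2). The segment from $C_1$ to $\Pi$ contains a copula $C_1'$ with $\kappa_\phi(C_1')=\kappa$, and $\xi(C_1')\le r$ by \eqref{eq:ray}. On the segment from $C_0'$ to $C_1'$ we have $\kappa_\phi=\kappa$, while $\xi$ is continuous and therefore takes the value $r$. The other inclusion holds by \eqref{eq:mM}.
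\end{proof}

\begin{remark}
We do not claim that nine is the smallest possible number of parameters, and we do not classify all minimisers. In contrast to the upper boundary, they need not be unique even among SI copulas. For $\phi_1$, for instance, $k_\phi(G)$ depends only on the lengths of the blocks and not on their positions.
\end{remark}

\section{Sharp inequalities}\label{sec:sharp}

\subsection{Convex spectra}

For a convex spectrum, $\nu_\phi$ has the nonincreasing density $\psi:=-\phi'$. We write
\[
k(w):=k_\phi\bigl((0,w)\bigr)=\frac1{2N_\phi}\int_0^wx(w-x)\psi(x)\,\dd x,\qquad g(w):=\frac{k'(w)}w .
\]
The derivative $k'(w)=\frac1{2N_\phi}\int_0^wx\psi(x)\,\dd x$ is positive and nondecreasing on $(0,1]$, and $g$ is locally Lipschitz continuous there.

\begin{proposition}\label{prop:convex}
Let $\phi$ be a convex spectrum and $r\in[0,1)$.
\begin{enumerate}
\item[\textup{(a)}] $1-m_\phi(r)$ is the maximum of $\sigma^2k(v)+(1-\sigma^2)k(w)$ over all $0\le v\le w\le1$ and $0\le\sigma\le1$ with $\sigma^3v^2+(1-\sigma^3)w^2=1-r$.
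\item[\textup{(b)}] If, for some $w_0\in(0,1]$, the function $g$ is concave on $(0,w_0]$ and nonincreasing on $[w_0,1]$, then
\begin{equation}\label{eq:onedim}
m_\phi(r)=1-\max_{0\le\sigma\le r^{1/3}}(1-\sigma^2)\,k\Biggl(\sqrt{\frac{1-r}{1-\sigma^3}}\Biggr).
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
(a) We show by induction on the number of blocks that $k_\phi(G)\le k(\sqrt{A(G)})$ for every block system $G$. Since $\psi$ is nonincreasing, moving a block to the left does not decrease $k_\phi$. This settles the case of one block. In the other cases we may assume that the first two blocks are $(0,v)$ and $(v,v+w)$. Let $\ell:=\sqrt{v^2+w^2}$ and $f:=b_{(0,\ell)}-b_{(0,v)}-b_{(v,v+w)}$. The function $f$ is nonnegative on $[0,v]$, affine on $[v,\ell]$ and nonpositive on $[\ell,1]$. So there is $x^*\in[v,\ell]$ with $f\ge0$ to its left and $f\le0$ to its right, and
\[
\int_0^1f\psi\ge\psi(x^*)\int_0^1f=\tfrac16\psi(x^*)\bigl(\ell^3-v^3-w^3\bigr)\ge0 .
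\]
Replacing the two blocks by $(0,\ell)$ therefore preserves $A$ and does not decrease $k_\phi$, which completes the induction. Consequently an optimal chain $(P,Q,\sigma)$ in Theorem~\ref{thm:main} can be replaced by $((0,v),(0,w),\sigma)$ with $v^2=A(P)\le A(Q)=w^2$. By Lemma~\ref{lem:real}, every chain of this form belongs to a copula.

(b) Fix $w$ and let $\delta:=w^2-(1-r)$. In (a) we maximise $k(w)-\sigma^2(k(w)-k(v))$ subject to $\sigma^3(w^2-v^2)=\delta$, so that $\delta\ge0$. If $\delta=0$, the value is $k(\sqrt{1-r})$. If $\delta>0$, then $v$ ranges over $[0,\sqrt{1-r}]$ and the value is $k(w)-\delta^{2/3}e(v)$, where
\[
e(v):=\frac{k(w)-k(v)}{(w^2-v^2)^{2/3}} .
\]
On $(0,w)$ the derivative $e'(v)$ has the sign of $h(v):=\frac43(k(w)-k(v))-g(v)(w^2-v^2)$, and almost everywhere
\[
h'(v)=\tfrac23k'(v)-g'(v)(w^2-v^2).
\]
Since $k'>0$, this has the same sign as $\frac23k'(v)-(g'(v))_+(w^2-v^2)$. The latter function is nondecreasing, because $(g')_+$ is nonincreasing by assumption. Hence $h$ is first nonincreasing and then nondecreasing. As $h(w)=0$, it is first nonnegative and then nonpositive, where either phase may be missing. Thus $e$ attains its minimum over $[0,\sqrt{1-r}]$ at an endpoint. The right endpoint gives $\sigma=1$ and again the value $k(\sqrt{1-r})$, which is the term $\sigma=0$ in \eqref{eq:onedim}. So it suffices to take $v=0$. Then $w^2=(1-r)/(1-\sigma^3)$, and $w\le1$ means $\sigma\le r^{1/3}$.
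\end{proof}

\begin{example}\label{ex:tail}
(i) For the tail spectra $\phi_p(s)=2(p-s)_+/p^2$, $p\in(0,1]$, of \citet{Siburg2026} we have
\[
k(w)=\frac{w^3}{p^2(3-2p)}\quad\text{for }w\le p,\qquad k(w)=\frac{3w-2p}{3-2p}\quad\text{for }w\ge p .
\]
Here $g$ is linear on $(0,p]$ and decreasing on $[p,1]$, so \eqref{eq:onedim} applies.

(ii) For $\phi(s)=3(1-s)^2$, $\kappa_\phi(C)$ is Blest's rank correlation of $\Cr$. We have $k(w)=2w^3-w^4$, and $g(w)=6w-4w^2$ is concave. Hence \eqref{eq:onedim} is the exact lower bound for Blest's coefficient of an SI copula in terms of $\xi$.
\end{example}

\subsection{Consequences}

Let $\sigma_0\approx0.7549$ be the real root of $\sigma^3+\sigma^2=1$, and let $r_0:=\sigma_0^3\approx0.4302$.

\begin{corollary}[Spearman's $\rho$]\label{cor:rho}
For every copula $C$,
\begin{equation}\label{eq:rho}
\Rrho(C)\ge\min\Bigl\{1-\bigl(1-\xi(C)\bigr)^{3/2},\ \xi(C)^{2/3}\Bigr\}.
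\end{equation}
In particular the same bound holds for $\rho(C)$ if $C$ is SI. For every $r\in[0,1]$, equality is attained by an SI copula with $\xi=r$, as follows.
\begin{enumerate}
\item[\textup{(a)}] For $r\le r_0$ the minimum is the first term. It is attained by the ordinal sum with a single copy of $\Pi$ on a block of length $\sqrt{1-r}$.
\item[\textup{(b)}] For $r\ge r_0$ the minimum is the second term. It is attained by the dilution $M^\sigma$ with $\sigma=r^{1/3}$. Under this copula, given $U$, the variable $V$ equals $\sigma U$ with probability $\sigma$ and is uniform on $[\sigma,1]$ otherwise.
\end{enumerate}
\end{corollary}

\begin{proof}
For $r=1$, \eqref{eq:main} gives $m_\phi(1)=1$. Let $r<1$. By Example~\ref{ex:tail}(i) with $p=1$ we have $k(w)=w^3$ and
\[
1-m_{\phi_1}(r)=(1-r)^{3/2}\max_{0\le\sigma\le r^{1/3}}\gamma(\sigma),\qquad\gamma(\sigma):=\frac{1-\sigma^2}{(1-\sigma^3)^{3/2}} .
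\]
Since
\[
\frac{\gamma'(\sigma)}{\gamma(\sigma)}=\frac{\sigma\,(5\sigma^2+5\sigma-4)}{2(1+\sigma)(1-\sigma^3)},
\]
the function $\gamma$ first decreases and then increases on $[0,1)$. Moreover $\gamma(0)=\gamma(\sigma_0)=1$. Hence the maximum is attained at $\sigma=0$ if $r\le r_0$ and at $\sigma=r^{1/3}$ if $r\ge r_0$. The corresponding chains are the constant chain $(0,\sqrt{1-r})$ and $(\emptyset,(0,1),r^{1/3})$, which give the stated values and copulas.
\end{proof}

The inequality $\xi\le\Rrho$ extends to some of the tail measures $\tau_p:=\kappa_{\phi_p}$, but not to all of them.

\begin{corollary}[Tail spectra]\label{cor:tail}
For every $p\in(0,1]$ and every copula $C$,
\[
\tau_p(C)\ge c_p\,\xi(C),\qquad c_p:=\min\Bigl\{1,\frac3{6-4p}\Bigr\},
\]
and $c_p$ is optimal. In particular $\xi\le\tau_p$ holds for all copulas if and only if $p\ge\frac34$.
\end{corollary}

\begin{proof}
We claim that $1-k(w)\ge c_p(1-w^2)$ on $[0,1]$. For $w\ge p$ this follows from $1-k(w)=3(1-w)/(3-2p)$. For $w\le p$ the difference of the two sides is concave in $w^2$ and nonnegative at $w=0$ and $w=p$. For the chains of Proposition~\ref{prop:convex}(a) we obtain, using $\sigma^2\ge\sigma^3$ and $v\le w$,
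\[
\tau_p\ge c_p\bigl(1-\sigma^2v^2-(1-\sigma^2)w^2\bigr)\ge c_p\bigl(1-\sigma^3v^2-(1-\sigma^3)w^2\bigr)=c_p\,\xi .
\]
Together with $m_\phi(1)=1$ this proves the inequality. For the constant chain $(0,w)$ the quotient $\tau_p/\xi$ equals $1$ at $w=0$ and tends to $3/(6-4p)$ as $w\to1$.
\end{proof}

\begin{corollary}[Expected shortfall and a universal bound]\label{cor:ES}
\leavevmode
\begin{enumerate}
\item[\textup{(a)}] Let $\phi=p^{-1}\mathbf 1_{(0,p)}$ with $p\in(0,1)$, and let $q:=\min\{p,1-p\}$. Then
\[
m_\phi(r)=\begin{cases}\dfrac{1-\sqrt{1-r}}{1-q},&r\le1-4q^2,\\[2ex] 1-\dfrac{1-r}{4q(1-q)},&r\ge1-4q^2.\end{cases}
\]
\item[\textup{(b)}] For every spectrum $\phi$ and every copula $C$ we have $\kappa_\phi(C)\ge1-\sqrt{1-\xi(C)}$. Moreover $\inf_\phi m_\phi(r)=1-\sqrt{1-r}$ for every $r\in[0,1]$.
\end{enumerate}
\end{corollary}

\begin{proof}
(a) Here $k_\phi(G)=b_G(p)/(q(1-q))$. Let $\Psi(y):=y/4$ for $y\le4q^2$ and $\Psi(y):=q(\sqrt y-q)$ for $y\ge4q^2$. This function is increasing and concave. The point $p$ divides a block of length $w$ that contains it into two parts, one of which has length at most $q$. The product of their lengths is therefore at most $\Psi(w^2)$. Equality holds for the block centred at $p$ if $w\le2q$, and for $(0,w)$ or $(1-w,1)$ if $w\ge2q$. In particular $b_G(p)\le\Psi(A(G))$. For a chain $(P,Q,\sigma)$ with $\xi=r$, concavity gives
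\[
\sigma^2b_P(p)+(1-\sigma^2)b_Q(p)\le\Psi\bigl(\sigma^2A(P)+(1-\sigma^2)A(Q)\bigr)\le\Psi(1-r),
\]
where the last step uses $\sigma^2\ge\sigma^3$ and $A(P)\le A(Q)$. A constant chain with a single block of length $\sqrt{1-r}$ attains this bound. By Theorem~\ref{thm:main}, $m_\phi(r)=1-\Psi(1-r)/(q(1-q))$.

(b) We have $\Psi(y)\le q(1-q)\sqrt y$ for $y\in[0,1]$. By (a) and \eqref{eq:deficit}, it follows that $\Delta_C(p)\le p(1-p)\sqrt{1-\xi(C)}$ for all $p\in(0,1)$. Integration with respect to $\nu_\phi$ proves the inequality. The second statement is clear for $r=1$, and for $r<1$ it follows from (a) as $p\to0$.
\end{proof}

\section{Illustration and an application}\label{sec:illustration}

Table~\ref{tab:rho} shows the range of $\Rrho$ for several values of $\xi$. The lower boundary leaves the origin with slope $\frac32$ and reaches the point $(1,1)$ with slope $\frac23$. Its vertical distance from the earlier bound $\Rrho\ge\xi$ is largest at the corner $\xi=r_0$, where it equals $\sigma_0^2-\sigma_0^3\approx0.140$.

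\begin{table}[htbp]
\centering
\caption{Exact range of $\Rrho$, and of $\rho$ on SI copulas, at a given value of $\xi$. The minimum is \eqref{eq:rho}; the maximum is from \citet[Theorem~1]{AnsariRockel2025}.}\label{tab:rho}
\begin{tabular}{lccccc}
\toprule
$\xi$ (earlier lower bound) & 0.100 & 0.300 & 0.500 & 0.700 & 0.900\\
\midrule
minimum & 0.146 & 0.414 & 0.630 & 0.788 & 0.932\\
maximum & 0.425 & 0.700 & 0.858 & 0.952 & 0.995\\
\bottomrule
\end{tabular}
\end{table}

\citet[Section~8]{Siburg2026} interprets $L_t$ as the loss of a large credit portfolio with default probability $t$, whose expected shortfall in the worst fraction $p$ of scenarios is $\operatorname{ES}_p(L_t)=\Cr(p,t)/p$. It is shown there that a small value of $\xi$ does not rule out extreme tail risk. Corollary~\ref{cor:ES}(a) gives a statement in the opposite direction. If $p\le\frac12$ and $\xi(C)\le1-4p^2$, then
\[
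\int_0^1\bigl(\operatorname{ES}_p(L_t)-t\bigr)\,\dd t=\frac{1-p}2\,\kappa_\phi(C)\ \ge\ \frac{1-\sqrt{1-\xi(C)}}2,\qquad\phi=p^{-1}\mathbf 1_{(0,p)} .
\]
Thus $\xi$ forces a minimal average amount of risk capital, which in this range does not depend on the level $p$. The ordinal sum with one copy of $\Pi$ on $(0,\sqrt{1-\xi})$ attains it for all these levels simultaneously.

\section*{Statement on AI use}

This paper, including its proofs, was written by the AI assistant Claude (Anthropic). No proof relies on numerical computation.

\begin{thebibliography}{99}

\bibitem[Ansari and Rockel(2025)]{AnsariRockel2025}
Ansari, J. and Rockel, M. (2025). The exact region and an inequality between Chatterjee's and Spearman's rank correlations. arXiv:2506.15897.

\bibitem[Cap\'era\`a and Genest(1993)]{CaperaaGenest1993}
Cap\'era\`a, P. and Genest, C. (1993). Spearman's $\rho$ is larger than Kendall's $\tau$ for positively dependent random variables. \emph{Journal of Nonparametric Statistics}, 2:183--194.

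\bibitem[Chatterjee(2021)]{Chatterjee2021}
Chatterjee, S. (2021). A new coefficient of correlation. \emph{Journal of the American Statistical Association}, 116:2009--2022.

\bibitem[Dette et~al.(2013)]{DSS2013}
Dette, H., Siburg, K.~F., and Stoimenov, P.~A. (2013). A copula-based non-parametric measure of regression dependence. \emph{Scandinavian Journal of Statistics}, 40:21--41.

\bibitem[Kokol Bukov\v{s}ek et~al.(2026)]{KLMS2026}
Kokol Bukov\v{s}ek, D., Lazi\'c, P., Moj\v{s}kerc, B., and Stopar, N. (2026). The exact region determined by Spearman's footrule, Gini's gamma and Kendall's tau. arXiv:2601.07993.

\bibitem[Orenday Lares and Rockel(2026)]{OrendayRockel2026}
Orenday Lares, J.~I. and Rockel, M. (2026). The exact region between Chatterjee's $\xi$ and Blomqvist's $\beta$. arXiv:2606.30033.

\bibitem[Rockel(2025)]{Rockel2025}
Rockel, M. (2025). On the exact region between Chatterjee's rank correlation and Spearman's footrule. arXiv:2509.07232.

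\bibitem[Rockel(2026a)]{Rockel2026a}
Rockel, M. (2026a). The exact region between Chatterjee's and Blest's rank correlations. arXiv:2603.09768.

\bibitem[Rockel(2026b)]{Rockel2026b}
Rockel, M. (2026b). Kendall and Spearman bounds for Chatterjee's rank correlation under positive dependence. arXiv:2606.22074.

\bibitem[Siburg(2026)]{Siburg2026}
Siburg, K.~F. (2026). Dependence measures as spectral risk measures. arXiv:2611.20028.

\bibitem[Siburg and Stoimenov(2008)]{SiburgStoimenov2008}
Siburg, K.~F. and Stoimenov, P.~A. (2008). Gluing copulas. \emph{Communications in Statistics -- Theory and Methods}, 37:3124--3134.

\bibitem[Strothmann et~al.(2024)]{SDS2024}
Strothmann, C., Dette, H., and Siburg, K.~F. (2024). Rearranged dependence measures. \emph{Bernoulli}, 30:1055--1078.

\end{thebibliography}

\end{document}
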